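\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\GL}{\mathscr L}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}{\overline}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Presentations and ranks for singular wreath products\\ over arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

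\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a monoid, and let $\Sing_n$ be the semigroup of non-invertible elements of the full transformation monoid $\T_n$. Feng, Al-Aadhami, Dolinka, East and Gould presented $M\wr\Sing_n$ by idempotents when the principal left ideals of $M$ form a chain, and asked for a presentation of its idempotent-generated subsemigroup in general. We give one for every $M$ and every $n\geq2$. It has two more families of relations than theirs, and we determine exactly when each family is needed. The same method yields a presentation for the idempotent-generated subsemigroup of $M\wr\T_n$, again for every $M$. It also shows that $M\wr\Sing_n$ is finitely presented if and only if both the monoid $M$ and the diagonal act $M\times M$ are finitely presented. Finally, we find the exact rank of $M\wr\Sing_n$ for every monoid $M$, which answers two further questions of the same authors.

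\emph{Keywords}: Wreath products, transformation semigroups, presentations, idempotents, diagonal acts, rank.

MSC: 20M05; 20M20; 20M30.
\end{abstract}

\tableofcontents

\section{Introduction}

Howie \cite{Howie66} proved that the semigroup $\Sing_n$ of singular transformations of an $n$-element set is generated by its idempotents of rank $n-1$. Small generating sets were studied in \cite{Howie78,GH}, and East \cite{East} found defining relations for Howie's generators. A natural next step is to replace the set by a free act of rank $n$ over a monoid $M$. The endomorphism monoid is then the wreath product $M\wr\T_n$, and the part of $\Sing_n$ is played by $M\wr\Sing_n$. Bulman-Fleming \cite{BF} described the products of idempotents in this setting. In particular, $M\wr\Sing_n$ is idempotent-generated precisely when the poset $M/\GL$ of $\GL$-classes is a chain.

Our starting point is the article \cite{FADEG} of Feng, Al-Aadhami, Dolinka, East and Gould, whose results we cite by their numbers in the arXiv version. It contains three main presentations. The first \cite[Theorem 5.2]{FADEG} is for $M\wr\Sing_n$, and is infinite whenever $M$ is. The second \cite[Theorem 5.9]{FADEG} uses idempotent generators, and assumes that $M/\GL$ is a chain. The third \cite[Theorem 6.3]{FADEG} is for the idempotent-generated subsemigroup of $M\wr\T_n$, and assumes that every non-unit of $M$ is a product of idempotents. The authors ask for a presentation of the idempotent-generated subsemigroup of $M\wr\Sing_n$ without the chain condition \cite[Remark 5.14]{FADEG}. They also ask for exact values of $\rank(M\wr\Sing_n)$ when $M$ is finite and $M/\GL$ is not a chain, and when $M$ is infinite \cite[Remarks 4.14 and 4.16]{FADEG}. Subsequent work has treated wreath products with partial transformations and partial bijections \cite{CDEGZ,CE}, and the case $n=2$ over a group \cite{FA}. We know of no earlier answer to these questions.

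Here we answer all three, and remove the hypotheses on $M$ from the second and third presentations. Our main result, Theorem \ref{thm:main}, says that for any monoid $M$ the idempotent-generated subsemigroup of $M\wr\Sing_n$ is defined by the relations of \cite[Theorem 5.9]{FADEG} together with two further families. The proof does not use the presentations from \cite{FADEG}. Instead we show that a few of the relations force the abstractly presented semigroup to carry an action of a wreath product. Once this is known, a word is determined by its first letter and the endomorphism it represents, and it only remains to change the first letter.

Section \ref{sec:prelim} fixes notation, and the action is constructed in Section \ref{sec:action}. In Section \ref{sec:rank} we show that a finitely generated $M\wr\Sing_n$ has rank $\rho(M)\binom n2+\kappa$, where $\rho(M)$ is the least number of generators of the diagonal act $M\times M$, and $\kappa\in\{0,1,n\}$ is given explicitly (Theorem \ref{thm:rank}). Section \ref{sec:pres} contains the main theorem, and criteria for its new relations to be redundant (Proposition \ref{prop:sharp}). It also gives a presentation for the whole of $M\wr\Sing_n$ that can be chosen finite whenever any finite presentation exists (Theorems \ref{thm:full} and \ref{thm:fp}). Section \ref{sec:app} deals with the idempotent-generated subsemigroup of $M\wr\T_n$ (Theorem \ref{thm:T}).

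\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a monoid, $n\geq2$ and $\bn=\{1,\ldots,n\}$. Maps are composed from left to right. For a semigroup $S$, we denote by $E(S)$ its set of idempotents, by $\EE(S)$ the subsemigroup they generate, and by $\rank(S)$ the least size of a generating set. We call $a,b\in M$ \emph{comparable} if $a\in Mb$ or $b\in Ma$. Thus $M/\GL$ is a chain when any two elements are comparable.

The monoid $M\wr\T_n$ consists of the pairs $(\ba,\alpha)\in M^n\times\T_n$, with product
\[
(\ba,\alpha)(\bb,\beta)=(\ba(\alpha\cdot\bb),\alpha\beta),\qquad\text{where }\alpha\cdot\bb=(b_{1\alpha},\ldots,b_{n\alpha}).
\]
We call $a_i$ the \emph{label at $i$} of $(\ba,\alpha)$, and $\ker(\alpha)$ its \emph{kernel}. We identify $(\ba,\alpha)$ with the endomorphism $x_i\mapsto a_ix_{i\alpha}$ of the free left $M$-act $F=Mx_1\sqcup\cdots\sqcup Mx_n$. Put $F_j=F\setminus Mx_j$. Then $\gamma\in M\wr\Sing_n$ if and only if $F\gamma\subseteq F_j$ for some $j$. Both $M^n$ and $\T_n$ are submonoids of $M\wr\T_n$ in the obvious way, and so is
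\[
V=M^n\cup(M\wr\Sing_n).
\]
Let $a_{(k)}\in M^n$ have label $a$ at $k$ and label $1$ elsewhere. For $i\neq j$, let $\ve_{ij;a,b}$ be the endomorphism
\[
x_i\mapsto ax_i,\qquad x_j\mapsto bx_i,\qquad x_k\mapsto x_k\quad(k\neq i,j).
\]
We abbreviate $\ve_{ij;a}=\ve_{ij;1,a}$ and $\ve_{ij}=\ve_{ij;1}$. For a pair $\omega=(a,b)$ we write $\ve_{ij;\omega}=\ve_{ij;a,b}$. The elements $\ve_{ij;a}$ are idempotents, and $\X_1$ denotes the set of all of them. The following observation will be used often.

\begin{lemma}\label{lem:extend}
Any choice of images in $F$ for at most $n-1$ of the $x_i$ is realised by an element of $M\wr\Sing_n$. Hence $\ve_{ij;a,b}V$ consists of all $\gamma$ such that $x_i\gamma=ay$ and $x_j\gamma=by$ for some $y\in F$.
\end{lemma}

\begin{proof}
The chosen images lie in some $F_k$, and we may send the other basis elements into $F_k$ too. For the second claim, send $x_i$ to $y$, and $x_k$ to $x_k\gamma$ for $k\neq i,j$.
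\end{proof}

Part (i) of the next theorem is \cite[Theorem 4.7]{FADEG}, which goes back to \cite{BF}. Part (ii) is from \cite{Howie78}.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(i)] We have $\EE(M\wr\Sing_n)=\langle\X_1\rangle$. This equals $M\wr\Sing_n$ if and only if $M/\GL$ is a chain.
\item[(ii)] If $n\geq3$, and $\Gamma$ is the edge set of a strongly connected tournament on $\bn$, then $\Sing_n$ is generated by $\{\ve_{ij}:(i,j)\in\Gamma\}$.\qed
\end{itemize}
\end{thm}

Let $X_1=\{e_{ij;a}:i\neq j,\ a\in M\}$ be an alphabet, and write $e_{ij}=e_{ij;1}$. In every relation of this article, different index letters stand for distinct elements of $\bn$ unless we say otherwise. Let $R_1$ be the following set of relations from \cite[Theorem 5.9]{FADEG}, where $a,b,c\in M$:
\begin{align*}
e_{ij;a}e_{ij;b}&=e_{ij;a}\tag{R1a}\\
e_{ij}e_{ji;a}e_{ij;b}&=e_{ji}e_{ij;ab}\tag{R1b}\\
e_{ji;a}e_{ij;c}&=e_{ji;b}e_{ij;c}&&\text{if }ac=bc\tag{R1c}\\
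e_{ij;b}e_{ji;c}e_{ij}&=e_{ji;a}e_{ij;bc}&&\text{if }abc=c\tag{R1d}\\
e_{ji}e_{ij}&=e_{ij}\tag{R1e}\\
e_{ij;a}e_{kl;b}&=e_{kl;b}e_{ij;a}\tag{R2}\\
e_{ik;a}e_{jk;b}&=e_{ik;a}\tag{R3a}\\
e_{ij}e_{jk;a}e_{kj}&=e_{ji}e_{ik;a}e_{ki}e_{ij}\tag{R3b}\\
e_{ij}e_{ji;a}e_{ik;b}&=e_{ji}e_{ik;b}e_{kj;a}e_{jk}\tag{R3c}\\
e_{ij;b}e_{ik;ab}=e_{ik;ab}e_{ij;b}&=e_{jk;a}e_{ij;b}\tag{R4}\\
e_{ki}e_{ij}e_{jk}&=e_{ik}e_{kj}e_{ji}e_{ik}\tag{R5}\\
e_{ki}e_{ij}e_{jk}e_{kl}&=e_{ik}e_{kl}e_{li}e_{ij}e_{jl}.\tag{R6}
\end{align*}
Evaluation on the basis shows that these hold in $M\wr\Sing_n$ under $e_{ij;a}\mapsto\ve_{ij;a}$, for any $M$. The same routine check applies to all relations introduced later. We rely on the following result of East \cite[Theorem 6]{East}.

\begin{thm}\label{thm:East}
Via $e_{ij}\mapsto\ve_{ij}$, the semigroup $\Sing_n$ is presented by the letters $e_{ij}$ and the relations \textup{(R1a), (R1e), (R2), (R3a), (R4), (R5), (R6)} with $a=b=1$.\qed
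\end{thm}

The \emph{diagonal act} is the set $M\times M$ with the right action $(a,b)c=(ac,bc)$. A subset $\Omega$ \emph{generates} it if $\Omega M=M\times M$. In that case $(\omega,c)\mapsto\omega c$ is a morphism from the free right act $\Omega\times M$ onto $M\times M$. If a set $P$ of pairs generates the kernel of this morphism as an act congruence, then $\pres\Omega P$ is a \emph{presentation} of the diagonal act. The relevance of diagonal acts to wreath products of semigroups was shown by Robertson, Ru\v skuc and Thomson \cite{RRT}, for a different kind of wreath product.

\section{Constructing an action}\label{sec:action}

Let $\pres AQ$ be a monoid presentation for $M$ with $A\subseteq M\setminus\{1\}$, and put
\[
X_A=\{e_{ij;a}:i\neq j,\ a\in A\cup\{1\}\}.
\]
For $a\in A$ define the words
\[
t^j_k(a)=e_{jk;a}e_{kj}\quad(k\neq j)\qquad\text{and}\qquad t^j_j(a)=1,
\]
and extend multiplicatively to define $t^j_k(w)$ for $w\in A^*$. The endomorphism represented by $t^j_k(a)$ agrees with $a_{(k)}$ on $F_j$. Products of this form also occur in the proof of \cite[Theorem 4.7]{FADEG}.

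Let $B(A,Q)$ be the set of relations over $X_A$ consisting of:
\begin{itemize}
\item the relations of $R_1$ other than (R1c) and (R1d), for $a,b\in A\cup\{1\}$, where we require $b=1$ in (R1b) and $1\in\{a,b\}$ in (R4);
\item the relations $e_{kj}t^j_k(u)=e_{kj}t^j_k(v)$, for $(u,v)\in Q$.
\end{itemize}
This set is finite if $A$ and $Q$ are.

\begin{thm}\label{thm:action}
Let $S$ be a semigroup containing elements $e_{ij;a}$, indexed as in $X_A$, that satisfy $B(A,Q)$. Put $S_j=\{s\in S:se_{ij}=s\text{ for some }i\neq j\}$, and suppose $S=S_1\cup\cdots\cup S_n$. Then the monoid $V$ has a right action $*$ on the set $S$ with the following properties.
\begin{itemize}
\item[(i)] $s*\ve_{ij;a}=se_{ij;a}$ for all $s\in S$ and $e_{ij;a}\in X_A$.
\item[(ii)] If $s\in S_j$ and $w\in A^*$ represents $c\in M$, then $s*c_{(k)}=st^j_k(w)$.
\item[(iii)] If $s\in S_j$, then $s*\gamma$ depends only on $s$ and the restriction of $\gamma$ to $F_j$.
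\item[(iv)] If $s\mapsto\ol s$ is a homomorphism $S\to M\wr\T_n$ with $\ol{e_{ij;a}}=\ve_{ij;a}$, then $\ol{s*\gamma}=\ol s\gamma$.
\end{itemize}
\end{thm}

\begin{proof}
By (R1a) and (R3a), $S_j$ is a left ideal, and each $e_{ij;a}$ belongs to $S_j$ and is a right identity for it. Moreover,
\begin{equation}\label{eq:keep}
s\in S_j,\ k\neq j\quad\Longrightarrow\quad se_{kl;a}\in S_j.
\end{equation}
This is clear if $l=j$. Otherwise (R4) gives $se_{kl;a}=se_{kj}e_{kl;a}=se_{kl;a}e_{kj}$.

Now let $a\in A$, let $j,k,m$ be distinct, and let $s\in S_j$. Then
\begin{align}
t^j_k(a)e_{jk}&=e_{jk;a}&&\text{by (R1e) and (R1a),}\label{eq:a}\\
se_{jk}t^k_j(a)&=se_{kj}e_{jk;a}=se_{jk;a}&&\text{by (R1b),}\label{eq:b}\\
se_{jk}t^k_m(a)&=se_{kj}t^j_m(a)e_{jk}=st^j_m(a)e_{jk}&&\text{by (R3b).}\label{eq:c}
\end{align}

\step{Step 1} For $a\in A$ and $m\in\bn$, we define a map $\tau_m(a):S\to S$ by
\[
s\tau_m(a)=st^j_m(a)\qquad\text{for }s\in S_j.
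\]
To see that it is well defined, let $s\in S_j\cap S_k$ with $j\neq k$. If $m\in\{j,k\}$, then both $st^j_m(a)$ and $st^k_m(a)$ equal $s$. Otherwise $st^j_m(a)\in S_k$ by \eqref{eq:keep}, and \eqref{eq:c} gives
\[
st^k_m(a)=se_{jk}t^k_m(a)=st^j_m(a)e_{jk}=st^j_m(a).
\]
Note that $\tau_m(a)$ maps each $S_j$ into itself, and fixes $S_m$ pointwise.

\step{Step 2} We claim that for all $s\in S$, $a\in A$ and $k\neq l$,
\begin{align}
(s\tau_l(a))e_{kl}&=se_{kl;a},\label{eq:P1}\\
(se_{kl})\tau_m(a)&=(s\tau_m(a))e_{kl}\qquad\text{if }m\neq k,l,\label{eq:P2}\\
(se_{kl})\tau_k(a)&=(s\tau_k(a))e_{kl;a}.\label{eq:P3}
\end{align}
Let $s\in S_j$. If $j=l$, all three are immediate, since $e_{kl}$, $e_{kl;a}$ and $\tau_l(a)$ fix $S_l$ pointwise. If $j=k$, they are \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:b}, respectively.

Suppose then that $j\neq k,l$, so that $se_{kl}\in S_j$ by \eqref{eq:keep}. Equation \eqref{eq:P2} holds because $t^j_m(a)$ is either empty or commutes with $e_{kl}$ by (R2). Using (R4), (R3a) and (R4) in turn,
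\[
t^j_l(a)e_{kl}=e_{jl;a}e_{lj}e_{kl}=e_{jl;a}e_{kl}e_{kj}=e_{jl;a}e_{kj}=e_{kj}e_{kl;a},
\]
which gives \eqref{eq:P1}. Using (R4) twice,
\[
e_{kl}t^j_k(a)=e_{kl}e_{jk;a}e_{kj}=e_{jk;a}e_{jl;a}e_{kj}=e_{jk;a}e_{kj}e_{kl;a}=t^j_k(a)e_{kl;a},
\]
which gives \eqref{eq:P3}.

\step{Step 3} For fixed $m$, the maps $\tau_m(a)$ satisfy the relations $Q$. This is trivial on $S_m$, and on the other $S_j$ it follows from the second part of $B(A,Q)$.

We show next that $\tau_j(a)$ and $\tau_k(b)$ commute for $j\neq k$. This is trivial on $S_j$ and $S_k$, so let $s\in S_i$ with $i\neq j,k$. By (R1b), $s\tau_j(a)=se_{ji}t^i_j(a)=se_{ij}e_{ji;a}$. Hence
\begin{align*}
s\tau_j(a)\tau_k(b)&=se_{ij}e_{ji;a}e_{ik;b}e_{ki}\\
&=se_{ji}e_{ik;b}t^k_j(a)e_{ki}&&\text{by (R3c)}\\
&=\big((se_{ik;b})\tau_j(a)\big)e_{ki}&&\text{as }se_{ji}=s\text{ and }se_{ik;b}\in S_k\\
&=(se_{ik;b}e_{ki})\tau_j(a)=s\tau_k(b)\tau_j(a)&&\text{by \eqref{eq:P2}.}
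\end{align*}
So there is a right action $*$ of $M^n$ on $S$ with $s*a_{(m)}=s\tau_m(a)$ for $a\in A$. It satisfies (ii).

\step{Step 4} By Theorem \ref{thm:East}, there is a homomorphism $\Sing_n\to S:\alpha\mapsto\hat\alpha$ with $\hat\ve_{ij}=e_{ij}$. Put $s\hat1=s$. We claim that
\begin{equation}\label{eq:compat}
(s\hat\alpha)*\bb=(s*(\alpha\cdot\bb))\hat\alpha\qquad\text{for all }s\in S,\ \alpha\in\Sing_n,\ \bb\in M^n.
\end{equation}
First take $\alpha=\ve_{kl}$ and $\bb=a_{(m)}$ with $a\in A$. If $m=l$, both sides equal $se_{kl}$. If $m=k$, then $\alpha\cdot\bb=a_{(k)}a_{(l)}$, and we apply \eqref{eq:P3} and \eqref{eq:P1}. For other $m$ we apply \eqref{eq:P2}. Since $\bb\mapsto\alpha\cdot\bb$ is an endomorphism of $M^n$, the claim follows for $\alpha=\ve_{kl}$ and all $\bb$. It then follows for all $\alpha$, since $\alpha\cdot(\beta\cdot\bb)=(\alpha\beta)\cdot\bb$.

By \eqref{eq:compat}, the rule $s*(\ba,\alpha)=(s*\ba)\hat\alpha$ defines an action of $V$. Property (i) follows from $\ve_{ij;a}=a_{(j)}\ve_{ij}$ and \eqref{eq:P1}. For (iii), we have $s*\gamma=s*(\ve_{ij}\gamma)$, and $\ve_{ij}\gamma$ depends only on the restriction of $\gamma$ to $F_j$. It suffices to check (iv) for the generators $\ve_{kl}$ and $a_{(k)}$ of $V$. For the former it is clear. For the latter, if $s\in S_j$ then $F\ol s\subseteq F_j$, and on $F_j$ the endomorphism represented by $t^j_k(a)$ agrees with $a_{(k)}$.
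\end{proof}

\begin{lemma}\label{lem:table}
Let $A=M\setminus\{1\}$, and let $Q$ be the multiplication table of $M$. Then $B(A,Q)$ is a consequence of $R_1$.
\end{lemma}

\begin{proof}
Two applications of (R1b) give
\[
e_{kj}t^j_k(a)t^j_k(b)=e_{kj}e_{jk;a}e_{kj}e_{jk;b}e_{kj}=e_{jk}e_{kj;a}e_{jk;b}e_{kj}=e_{kj}e_{jk;ab}e_{kj}.
\]
If $ab=1$, the last word reduces to $e_{kj}$ by (R1e).
\end{proof}

\section{The rank of $M\wr\Sing_n$}\label{sec:rank}

Let $\rho(M)$ be the least size of a generating set of the diagonal act. This is the \emph{diagonal rank} of \cite{ABK}. By \cite[Theorem 4.15]{FADEG}, $M\wr\Sing_n$ is finitely generated if and only if $M$ is finitely generated and $\rho(M)$ is finite, and otherwise its rank is $|M|$. So in this section we assume that $M$ is finitely generated and that $\rho=\rho(M)$ is finite. This includes all finite monoids. Call a pair $\omega\in M\times M$ \emph{maximal} if $\omega M$ is maximal among the cyclic subacts of $M\times M$.

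\begin{thm}\label{thm:rank}
Under the above assumptions, $\rank(M\wr\Sing_n)=\rho(M)\binom n2+\kappa$, where
\[
\kappa=\begin{cases}
0&\text{if $M$ is finite and $(n,|M|)\neq(2,1)$,}\\
1&\text{if $(n,|M|)=(2,1)$, or if $M$ is infinite and some pair $(a,1)$ is maximal,}\\
n&\text{if $M$ is infinite and no pair $(a,1)$ is maximal.}
\end{cases}
\]
\end{thm}

We need two lemmas. Let $\Omega$ be any generating set of size $\rho$ for the diagonal act.

\begin{lemma}\label{lem:diag}
\begin{itemize}
\item[(i)] The subacts $\omega M$ $(\omega\in\Omega)$ are distinct, and are precisely the maximal cyclic subacts.
\item[(ii)] If $(b,a)$ is maximal and $a$ is left invertible, then $a$ is a unit and $(ba^{-1},1)$ is maximal. The same holds with the two coordinates interchanged.
\item[(iii)] Let $K$ consist of the units of $M$ and the elements that are not left invertible. Then $K$ is a submonoid, and $K\neq M$ if $M$ is infinite.
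\item[(iv)] For some $c\in M$, the monoid $M$ is generated by $c$ and the entries of the pairs in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Suppose $\omega\in\Omega$ lies in $\omega'M$, and choose $\omega''\in\Omega$ with $\omega'\in\omega''M$. Minimality of $\Omega$ forces $\omega''=\omega$, so $\omega M=\omega'M$. Thus each $\omega M$ is maximal. These subacts are distinct by minimality, and every cyclic subact is contained in one of them.

(ii). If $za=1$, then $(b,a)=(bz,1)a$. By maximality $(bz,1)\in(b,a)M$, so $a$ is also right invertible, and the two pairs generate the same subact.

(iii). Suppose $a,b\in K$ and $ab$ is left invertible. Then $b$ is left invertible, hence a unit. So $a=(ab)b^{-1}$ is left invertible, hence a unit as well, and $ab\in K$. Now suppose $K=M$. For $a\in M$, write $(a,1)=(u,v)d$ with $(u,v)\in\Omega$. Then $d$ is a unit and $a=uv^{-1}$. So $|M|\leq\rho$.

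(iv). Let $b_1,\ldots,b_r$ generate $M$. Put $c_0=1$, and choose $c_1,\ldots,c_r$ successively so that $(c_{s-1},b_s)\in\Omega c_s$. Then $c=c_r$ has the required property, by downward induction on $s$.
\end{proof}

By (i), any member of $\Omega$ may be replaced by another generator of the same subact.

Let $\Lambda\subseteq M\wr\Sing_n$. Call a morphism $F_j\to F$ \emph{available} if it is the restriction of an element of $\langle\Lambda\rangle\cup\{1\}$, and \emph{plain} if it sends basis elements to basis elements. Composites of available morphisms are available. Call $a\in M$ \emph{available} if some available morphism $F_j\to F$ sends the basis of $F_j$ to multiples of distinct basis elements, with one multiplier equal to $a$ and the rest equal to $1$. If $\ve_{ij;a,b}\in\Lambda$, then restriction to $F_j$ and to $F_i$ shows that $a$ and $b$ are available.

\begin{lemma}\label{lem:gen}
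The set $\Lambda$ generates $M\wr\Sing_n$ provided that:
\begin{itemize}
\item[(a)] $\Lambda V=M\wr\Sing_n$;
\item[(b)] every plain isomorphism $F_j\to F_k$ is available;
\item[(c)] if $n\geq3$, some available plain morphism sends the basis of its domain onto $n-2$ basis elements;
\item[(d)] the available elements generate the monoid $M$.
\end{itemize}
\end{lemma}

\begin{proof}
The monoid $\T_{n-1}$ is generated by its permutations and, if $n\geq3$, any one map of rank $n-2$. So by (b) and (c) all plain endomorphisms of $F_n$ are available. By (b) and (d), so is the restriction to $F_n$ of each $a_{(k)}$. Hence all endomorphisms of $F_n$ are available. Since any morphism $F_j\to F$ has image in some $F_k$, it follows from (b) that all such morphisms are available.

By (a), an arbitrary element of $M\wr\Sing_n$ has the form $\lambda\gamma$ with $\lambda\in\Lambda$ and $\gamma\in V$. Choose $j$ with $F\lambda\subseteq F_j$, and replace $\gamma$ by an element of $\langle\Lambda\rangle\cup\{1\}$ that agrees with it on $F_j$.
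\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rank}}]
We begin with the lower bound, by refining the argument of \cite[Proposition 4.11]{FADEG}. Let $\Lambda$ be a generating set. For each $i<j$ and $\omega\in\Omega$, choose a factorisation of $\ve_{ij;\omega}$ over $\Lambda$, and call its first factor $(\ba,\alpha)$ \emph{primary}. The only non-trivial class of $\ker(\alpha)$ is $\{i,j\}$, each $a_k$ with $k\neq i,j$ is right invertible, and $\omega\in(a_i,a_j)M$. By maximality, $(a_i,a_j)M=\omega M$. So there are $\rho\binom n2$ distinct primary generators.

By Lemma \ref{lem:diag}(ii), all labels of primary generators lie in $K$. The labels of the elements of $\Lambda$ generate $M$. So if $M$ is infinite, Lemma \ref{lem:diag}(iii) shows that $\Lambda$ has a further element. This is also true if $(n,|M|)=(2,1)$, since $\Sing_2$ is a right zero semigroup of size $2$.

Suppose next that no pair $(a,1)$ is maximal. For a primary generator $\lambda=(\ba,\alpha)$ as above, Lemma \ref{lem:diag}(ii) shows that neither $a_i$ nor $a_j$ is left invertible. Thus $F\lambda$ meets $Mx_{i\alpha}$ but does not contain $x_{i\alpha}$, so $F\lambda$ is not of the form $F_l$. On the other hand, the last factor in any factorisation of $\ve_{kl}$ over $\Lambda$ is singular and has image containing $F_l$, so its image is exactly $F_l$. Hence $\Lambda$ has at least $n$ elements that are not primary.

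For the upper bound, let $\Gamma$ be the edge set of a strongly connected tournament on $\bn$ if $n\geq3$, and let $\Gamma=\{(1,2)\}$ if $n=2$. Put
\[
\Lambda_0=\{\ve_{ij;\omega}:(i,j)\in\Gamma,\ \omega\in\Omega\}.
\]
This set has size $\rho\binom n2$, satisfies (a) by Lemma \ref{lem:extend}, and makes all entries of pairs in $\Omega$ available. Let $\iota_{ij}:F_i\to F_j$ be the restriction of $\ve_{ij}$. It is a plain isomorphism, and is also the restriction of $\ve_{ij;a,1}$ for any $a$. When $n=2$, condition (b) just says that $\iota_{12}$ and $\iota_{21}$ are available.

If $n\geq3$ and $\Omega$ contains a pair $(a,1)$, then $\Lambda_0$ satisfies (b). Indeed, by Theorem \ref{thm:known}(ii), a plain isomorphism $F_j\to F_k$ is the restriction of a product of maps $\ve_{pq}$ with $(p,q)\in\Gamma$. By injectivity, each factor acts on the image of $F_j$ under the preceding ones either as the identity or as $\iota_{pq}$.

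We now take the three lines in the definition of $\kappa$ in turn. Let $c$ be as in Lemma \ref{lem:diag}(iv).

\step{Case 1} Since $M$ is finite, its one-sided invertible elements are units. It follows that the pairs $(1,b)$, for $b\in M$, are maximal and generate distinct subacts. So we may assume that they all lie in $\Omega$, and then (d) holds. If $n\geq3$, then $\Lambda_0$ contains some $\ve_{ij}$, and so satisfies (a)--(d). If $n=2$, choose $b\neq1$ and replace $\ve_{12;1,b}$ in $\Lambda_0$ by $\ve_{21;b,1}$. This preserves (a) and (d), because $\ve_{21;b,1}\ve_{12}=\ve_{12;1,b}$, and it ensures (b).

\step{Case 2} We may assume that $\Omega$ contains a pair $(a,1)$. If $n=2$, adjoin $\ve_{21;c,1}$ to $\Lambda_0$, which gives (b) and (d). If $n\geq3$, adjoin $c_{(3)}\ve_{12}$. Its restriction to $F_3$ gives (c), and its restriction to $F_2$ gives (d).

\step{Case 3} If $n=2$, adjoin $\ve_{12}$ and $\ve_{21;c,1}$. If $n\geq3$, let $\sigma$ be the transposition $(1\;3)$, and adjoin the $n$ elements
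\[
\ve_{12}\sigma,\quad\ve_{23},\quad\ldots,\quad\ve_{n-1,n},\quad\ve_{n1;c,1}.
\]
The last of these gives (d), and $(\ve_{12}\sigma)^2=\ve_{12}$ gives (c). All of $\iota_{12},\iota_{23},\ldots,\iota_{n1}$ are available, so there is an available plain isomorphism between any two of the $F_j$. The composite $\iota_{23}\cdots\iota_{n1}\iota_{12}$ permutes the basis of $F_2$ by the cycle $1\mapsto n\mapsto n-1\mapsto\cdots\mapsto3\mapsto1$, and $\ve_{12}\sigma$ permutes it by $\sigma$. These two permutations generate the symmetric group on $\bn\setminus\{2\}$, so (b) holds.
\end{proof}

\begin{eg}
Let $M$ be the semilattice of subsets of a $k$-element set under intersection, where $k\geq1$. The maximal pairs are those whose union is the whole set, so $\rank(M\wr\Sing_n)=3^k\binom n2$. For $n\geq3$, the bounds of \cite[Proposition 4.11]{FADEG} are $(2^{k+1}-1)\binom n2$ and $4^k\binom n2$. Both infinite cases of the theorem occur as well; see Example \ref{eg:Thompson}.
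\end{eg}

\section{Presentations}\label{sec:pres}

From here on $M$ is again arbitrary.

\subsection{A presentation for the idempotent-generated subsemigroup}

Let $R$ consist of $R_1$ and the following relations, where $a,b,c,d\in M$:
\begin{align*}
e_{ij;a}e_{ik;b}&=e_{ik;b}e_{ij;a}\tag{R7}\\
e_{ij;a}e_{ji;c}e_{jk;d}&=e_{kj;b}e_{ji;c}e_{jk;d}&&\text{if }ac=bd.\tag{R8}
\end{align*}
Both families appear in \cite{FADEG} as consequences of $R_1$ under the chain condition; see Lemma 5.11(iv) there and the remark preceding that lemma.

\begin{thm}\label{thm:main}
For every monoid $M$ and every $n\geq2$, the semigroup $\EE(M\wr\Sing_n)$ has presentation $\pres{X_1}R$ via $e_{ij;a}\mapsto\ve_{ij;a}$.
\end{thm}

\begin{proof}
Let $S$ be the semigroup defined by the presentation. By Theorem \ref{thm:known}(i) there is a surjective homomorphism $S\to\EE(M\wr\Sing_n):s\mapsto\ol s$, and we must show that it is injective. By Lemma \ref{lem:table} and (R1a), Theorem \ref{thm:action} applies to $S$. Part (i) of that theorem gives
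\[
st=s*\ol t\qquad\text{for all }s,t\in S.
\]
Call a letter $e=e_{ij;a}$ a \emph{witness} for $\gamma\in V$ if $\ol e\gamma=\gamma$, that is, if $x_j\gamma=a(x_i\gamma)$. If $s\in S$ is represented by a word with first letter $e$, then $s=es=e*\ol s$, and $e$ is a witness for $\ol s$. It therefore suffices to prove that
\begin{equation}\label{eq:wit}
e*\gamma=e'*\gamma\qquad\text{whenever $e$ and $e'$ are witnesses for $\gamma$.}
\end{equation}
For this it is enough to find $r\in S$ and $\zeta\in V$ such that $\gamma=\ol r\zeta$, and such that $r$ is represented both by a word beginning with $e$ and by one beginning with $e'$. For then $e*\gamma=(e*\ol r)*\zeta=r*\zeta$, and likewise for $e'$.

Write $e=e_{ij;a}$ and $e'=e_{kl;b}$, where the two pairs of indices may overlap. Up to interchanging $e$ and $e'$ there are six cases. In the first three we take $r=e'e$ and $\zeta=\gamma$.

\step{Case 1} If $i,j,k,l$ are distinct, then $r=ee'$ by (R2).

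\step{Case 2} If $k=i$ and $l\neq j$, then $r=ee'$ by (R7).

\step{Case 3} If $k=j$ and $l\neq i$, then $r=e_{jl;b}e_{ij;a}=ee_{il;ba}$ by (R4).

\medskip
In the other three cases, put $I=\{i,j,k,l\}$. There is a single $m$ such that $x_q\gamma=c_qx_m$ for all $q\in I$, with $c_q\in M$. Write $c=c_i$ and $d=c_k$, so that $c_j=ac$ and $c_l=bd$.

\step{Case 4} If $(k,l)=(i,j)$, then $ac=bc$. By (R1c) we may take $r=ee_{ji;c}=e'e_{ji;c}$.

\step{Case 5} If $(k,l)=(j,i)$, then $bac=c$. By (R1d) we may take $r=ee_{ji;c}e_{ij}=e'e_{ij;ac}$.

\step{Case 6} If $l=j$ and $k\neq i$, then $ac=bd$. By (R8) we may take $r=ee_{ji;c}e_{jk;d}=e'e_{ji;c}e_{jk;d}$.

\medskip
In each of Cases 4--6 there is $p\in I$ such that $x_q\ol r=c_qx_p$ for $q\in I$, while $x_q\ol r=x_q$ for $q\notin I$. By Lemma \ref{lem:extend}, there is $\zeta\in V$ with $x_p\zeta=x_m$, and with $x_q\zeta=x_q\gamma$ for $q\notin I$. Then $\gamma=\ol r\zeta$, and \eqref{eq:wit} follows.
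\end{proof}

For $n=2$ we have $R=R_1$. For larger $n$, the next result says exactly when the new relations are needed.

\begin{prop}\label{prop:sharp}
Let $n\geq3$.
\begin{itemize}
\item[(i)] The family \textup{(R7)} follows from the other relations of $R$ if and only if $M/\GL$ is a chain.
\item[(ii)] The family \textup{(R8)} follows from the other relations of $R$ if and only if any $c,d\in M$ with $Mc\cap Md\neq\emptyset$ are comparable.
\end{itemize}
In particular, $R_1$ alone defines $\EE(M\wr\Sing_n)$ if and only if $M/\GL$ is a chain.
\end{prop}

\begin{proof}
If $M/\GL$ is a chain, then (R7) is contained in (R4). If the condition in (ii) holds, then in Case 6 above we may assume by symmetry that $d=yc$ for some $y\in M$. Then $e_{ik;y}$ is a third witness for $\gamma$, and Cases 2 and 3 give $e*\gamma=e_{ik;y}*\gamma=e'*\gamma$. So the proof of Theorem \ref{thm:main} goes through without (R8).

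For the converses, say that $\gamma$ has an \emph{arrow} $i\to j$ if $i\neq j$ and $x_j\gamma\in M(x_i\gamma)$. An arrow of $\gamma$ is also an arrow of every element of $\gamma V$. The \emph{head} of a word with first letter $e_{ij;a}$ is the set $\{i,j\}$. The only relations of $R$ that change the head are (R2), (R4), (R7) and (R8). The endomorphism represented by such a relation has, respectively:
\begin{itemize}
\item two arrows with no index in common;
\item three arrows $i\to j$, $j\to k$ and $i\to k$;
\item two arrows with the same source;
\item two arrows with the same target.
\end{itemize}
So one of these relations can change the head of a word representing $\gamma$ only if $\gamma$ has the corresponding configuration.

Suppose $a$ and $b$ are incomparable. Then neither is left invertible, so the only arrows of $\ve_{12;a}\ve_{13;b}$ are $1\to2$ and $1\to3$. Hence $e_{12;a}e_{13;b}$ cannot be transformed into $e_{13;b}e_{12;a}$ without (R7).

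Suppose $ac=bd$, with $c$ and $d$ incomparable. Then neither $c$ nor $d$ lies in $Mac=Mbd$. So the only arrows of the endomorphism represented by the corresponding relation (R8) are $i\to j$ and $k\to j$. Hence the two sides, which have different heads, cannot be connected without (R8).

The final assertion follows, since a chain satisfies the condition in (ii).
\end{proof}

Thus \cite[Theorem 5.9]{FADEG} is a special case of Theorem \ref{thm:main}. For $n\geq3$, a free monoid of rank $2$ needs (R7) but not (R8), and a free commutative monoid of rank $2$ needs both.

\subsection{A presentation for $M\wr\Sing_n$}

Fix a monoid presentation $\pres AQ$ for $M$ as in Section \ref{sec:action}, and a presentation $\pres\Omega P$ for the diagonal act. For each $c\in M$ choose a word $w_c\in A^*$ representing it, with $w_a=a$ for $a\in A$, and write $t^j_k(c)=t^j_k(w_c)$. The set
\[
\Omega_3=\{(ac,bc,d):(a,b),(c,d)\in\Omega\}
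\]
generates $M^3$ under the diagonal action. Indeed, given $(u,v,w)\in M^3$, we may write $(u,v)=(a,b)y$ and then $(y,w)=(c,d)z$.

Define an alphabet
\[
Z=X_A\cup\{g_{ij;\omega}:i<j,\ \omega\in\Omega\},
\]
and map it to $M\wr\Sing_n$ by $e_{ij;a}\mapsto\ve_{ij;a}$ and $g_{ij;\omega}\mapsto\ve_{ij;\omega}$. For each $(a,b)\in M\times M$, choose $\omega\in\Omega$ and $c\in M$ with $(a,b)=\omega c$, and put $G_{ij;a,b}=g_{ij;\omega}t^j_i(c)$ for $i<j$. This word represents $\ve_{ij;a,b}$. Let $R_G$ be the following set of relations, where $\omega,\omega'\in\Omega$:
\begin{align*}
g_{ij;\omega}e_{ij}&=g_{ij;\omega}\tag{G1}\\
e_{kl}g_{ij;\omega}&=e_{kl}t^l_i(a)t^l_j(b)e_{ij}&&\text{for }\omega=(a,b)\tag{G2}\\
e_{ij;a}=G_{ij;1,a},\qquad e_{ji;a}&=G_{ij;a,1}e_{ji}&&\text{for }a\in A\cup\{1\}\tag{G3}\\
g_{ij;\omega}t^j_i(c)&=g_{ij;\omega'}t^j_i(c')&&\text{for }((\omega,c),(\omega',c'))\in P\tag{G4}\\
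g_{ij;\omega}g_{kl;\omega'}&=g_{kl;\omega'}g_{ij;\omega}\tag{G5}\\
G_{ij;a,b}G_{ik;1,c}=G_{ik;a,c}G_{ij;1,b}&=G_{jk;b,c}G_{ij;a,1}&&\text{for }(a,b,c)\in\Omega_3.\tag{G6}
\end{align*}
Here $i<j$ throughout, $k<l$ in (G5), and $j<k$ in (G6). In (G2), exceptionally, $k\neq l$ are arbitrary and may belong to $\{i,j\}$.

\begin{thm}\label{thm:full}
The semigroup $M\wr\Sing_n$ has presentation $\pres Z{B(A,Q)\cup R_G}$ via the above map.
\end{thm}

\begin{proof}
Let $S$ be the semigroup so presented, and $s\mapsto\ol s$ the induced homomorphism. By (R1a) and (G1), Theorem \ref{thm:action} applies. By (G2) we have $sg_{ij;\omega}=s*\ve_{ij;\omega}$ for all $s\in S$, so again $st=s*\ol t$ for all $s,t\in S$. For $i<j$ put
\[
C_{ij}=\{g_{ij;\omega}*\gamma:\omega\in\Omega,\ \gamma\in V\}.
\]
This set is closed under the action, and so is a right ideal. By (G3), $S$ is the union of the $C_{ij}$. By Theorem \ref{thm:action}(iv) and Lemma \ref{lem:extend}, $C_{ij}$ maps onto the set of all elements whose kernel contains $(i,j)$. So $s\mapsto\ol s$ is surjective.

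Next we show that it is injective on $C_{ij}$. The map $(\omega,c)\mapsto g_{ij;\omega}*c_{(i)}$ is a morphism of right $M$-acts, where $c\in M$ acts on $S$ as $c_{(i)}$. By (G4), it follows that $g_{ij;\omega}*c_{(i)}$ depends only on $\omega c$. Now let $s=g_{ij;\omega}*\gamma$, and write $x_i\gamma=cx_m$. Let $\gamma'\in V$ send $x_i$ and $x_j$ to $x_m$, and agree with $\gamma$ on the other basis elements. Then $c_{(i)}\gamma'$ agrees with $\gamma$ on $F_j$, so Theorem \ref{thm:action}(iii) gives
\[
s=(g_{ij;\omega}*c_{(i)})*\gamma'.
\]
Both $\omega c$ and $\gamma'$ can be read off from $\ol s=\ve_{ij;\omega}\gamma$. So $\ol s$ determines $s$ within $C_{ij}$.

Finally, let $s\in C_{ij}$ and $s'\in C_{kl}$, where $\{i,j\}\neq\{k,l\}$ and $\ol s=\ol{s'}=\beta$. It suffices to find $r\in C_{ij}\cap C_{kl}$ and $\zeta\in V$ with $\beta=\ol r\zeta$, since the previous paragraph then gives $s=r*\zeta=s'$.

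If $i,j,k,l$ are distinct, choose $\omega,\omega'\in\Omega$ so that the labels of $\beta$ at $(i,j)$ and at $(k,l)$ form pairs in $\omega M$ and $\omega'M$. Let $r$ be the common value of the two sides of (G5). Otherwise $\{i,j,k,l\}$ has three elements, all in one kernel class of $\beta$. The labels of $\beta$ at these, in increasing order of index, form a triple in $(a,b,c)M$ for some $(a,b,c)\in\Omega_3$. Let $r$ be the common value of the three words in the corresponding relation (G6). In both cases $r\in C_{ij}\cap C_{kl}$, and $\zeta$ exists by Lemma \ref{lem:extend}.
\end{proof}

\begin{thm}\label{thm:fp}
For every $n\geq2$, the semigroup $M\wr\Sing_n$ is finitely presented if and only if $M$ is a finitely presented monoid and the diagonal act $M\times M$ is finitely presented.
\end{thm}

\begin{proof}
If $A$, $Q$, $\Omega$ and $P$ are finite, then so is the presentation in Theorem \ref{thm:full}. Conversely, suppose $M\wr\Sing_n$ has a finite presentation $\pres H{R_H}$. For $w\in H^*$, let $\ol w$ be the endomorphism it represents, and $\alpha_w$ the underlying transformation.

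\step{The monoid} For $w=h_1\cdots h_r\in H^+$ and $i\in\bn$, define a word over $H\times\bn$ by
\[
w[i]=(h_1,i)(h_2,i\alpha_{h_1})\cdots(h_r,i\alpha_{h_1\cdots h_{r-1}}).
\]
Then $(ww')[i]=w[i]\,w'[i\alpha_w]$. Let $M'$ be the monoid with generators $H\times\bn$ and relations $u[i]=v[i]$, for $(u,v)\in R_H$ and $i\in\bn$. The value of $w[i]$ in $M'$ depends only on $i$ and $\gamma=\ol w$, and we denote it by $\gamma[i]$. Sending $(h,i)$ to the label of $\ol h$ at $i$ defines a homomorphism $\pi:M'\to M$, which maps $\gamma[i]$ to the label of $\gamma$ at $i$.

For $a\in M$, let $\delta_a\in M\wr\Sing_n$ send every $x_i$ to $ax_1$. Since $\delta_a\delta_b=\delta_{ab}$, the map $\sigma:M\to M':a\mapsto\delta_a[1]$ is multiplicative, and $a\sigma\pi=a$. Adjoin to the presentation of $M'$ the finitely many relations $1\sigma=1$ and $y=y\pi\sigma$, for $y\in H\times\bn$. These are preserved by $\pi$, and they imply $z=z\pi\sigma$ for all $z\in M'$. So we obtain a finite presentation for $M$.

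\step{The diagonal act} Let $L$ be the set of elements of $M\wr\Sing_n$ whose only non-trivial kernel class is $\{1,2\}$, and whose labels at $3,\ldots,n$ are right invertible. For $\gamma\in L$, let $\omega(\gamma)$ be its pair of labels at $1$ and $2$. Any left factor in $M\wr\Sing_n$ of an element of $L$ lies in $L$. Put $H_0=\{h\in H:\ol h\in L\}$, and consider the morphism of right acts
\[
\psi:H_0\times M\to M\times M:(h,c)\mapsto\omega(\ol h)c.
\]
For a word $w=hw'$ with $\ol w\in L$, put $\theta(w)=(h,c)$, where $c$ is the label of $\ol{w'}$ at $1\alpha_h$. Then $\theta(w)\psi=\omega(\ol w)$. Since $L$ contains every $\ve_{12;a,b}$, the morphism $\psi$ is surjective. We claim that its kernel is generated by the finite set
\[
P_0=\{(\theta(u),\theta(v)):(u,v)\in R_H,\ \ol u\in L\}.
\]
Certainly $P_0\subseteq\ker(\psi)$. Suppose $(h,c)\psi=(h',c')\psi=\omega$. By Lemma \ref{lem:extend} and the definition of $L$, there is $\gamma\in M\wr\Sing_n$ with label $c$ at $1\alpha_h$ such that $\ol h\gamma=\ve_{12;\omega}$. So some word $w$ representing $\ve_{12;\omega}$ has $\theta(w)=(h,c)$. Likewise, some word $w'$ representing $\ve_{12;\omega}$ has $\theta(w')=(h',c')$.

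These two words are connected by a sequence of applications of relations from $R_H$. An application that does not involve the first letter leaves $\theta$ unchanged. An application $uz\to vz$ at the start of the word changes $\theta(u)d$ to $\theta(v)d$, where $d$ is the label of $\ol z$ at $1\alpha_u=1\alpha_v$. This proves the claim. Thus the diagonal act is the quotient of a finitely generated free act by a finitely generated congruence.
\end{proof}

\begin{eg}\label{eg:Thompson}
Let $M$ be Thompson's monoid $\operatorname{tot}M_{2,1}$. It consists of the self-maps of $\{0,1\}^{\mathbb N}$ given by a finite table of prefix replacements, and it is finitely presented \cite{dWE}. Let $\ell_0,\ell_1\in M$ be the maps that prepend $0$ and $1$. Then $c\mapsto(\ell_0c,\ell_1c)$ is a bijection $M\to M\times M$, so the diagonal act is free of rank $1$. Hence the infinite semigroup $M\wr\Sing_n$ is finitely presented. No pair $(a,1)$ generates $M\times M$, so its rank is $\binom n2+n$.

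If a zero $z$ is adjoined to $M$, then the maximal cyclic subacts are generated by $(\ell_0,\ell_1)$, $(z,1)$ and $(1,z)$. The rank of the wreath product becomes $3\binom n2+1$.
\end{eg}

\section{An application to the full wreath product}\label{sec:app}

For a submonoid $N$ of $M$, let $U_N$ be the submonoid of $M\wr\T_n$ generated by $N^n\cup\X_1$. An idempotent of $M\wr\T_n$ is either singular or belongs to $E(M)^n$. So Theorem \ref{thm:known}(i) gives
\[
\EE(M\wr\T_n)=U_N\qquad\text{for }N=\EE(M).
\]
We give a presentation for $U_N$ with $N$ arbitrary. As in \cite[Section 6]{FADEG}, it is built from a monoid presentation for $N$, say with generating set $Y\subseteq N$.

Let $\mathbf Y=\{f_{i;y}:i\in\bn,\ y\in Y\}$. Let $D_0$ consist of a copy of the defining relations of $N$ for each $i\in\bn$, together with the relations $f_{i;y}f_{j;z}=f_{j;z}f_{i;y}$. Then $\pres{\mathbf Y}{D_0}$ presents $N^n$ via $f_{i;y}\mapsto y_{(i)}$. For $p\in N$, let $f_{i;p}$ be a word in the letters $f_{i;y}$ that represents $p_{(i)}$. Let $D$ consist of $D_0$ and the following relations, where $p,q\in N$ and $a,b,c,d\in M$:
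\begin{align*}
f_{j;p}e_{ij;a}&=e_{ij;pa}\tag{D1}\\
e_{ij;a}f_{i;p}&=f_{i;p}e_{ij;ap}\tag{D2a}\\
e_{ij;a}f_{j;p}&=e_{ij;a}\tag{D2b}\\
e_{ij;a}f_{k;p}&=f_{k;p}e_{ij;a}\tag{D2c}\\
f_{i;p}e_{ij;a}e_{ji;c}&=f_{i;q}e_{ij;b}e_{ji;d}&&\text{if }pc=qd,\ ac=bd\tag{D3}\\
f_{i;p}e_{ij;a}e_{ji;c}e_{ij}&=f_{j;q}e_{ji;b}e_{ij;d}&&\text{if }pc=bd,\ ac=qd\tag{D4}\\
f_{i;p}e_{ij;a}e_{ji;c}e_{jl;bd}e_{lj}&=f_{i;q}e_{il;b}e_{li;d}e_{lj;ac}&&\text{if }pc=qd\tag{D5}\\
e_{ij;a}e_{ji;c}e_{jl;bd}e_{lj}&=f_{j;q}e_{jl;b}e_{lj;d}e_{li;c}&&\text{if }ac=qd.\tag{D6}
\end{align*}

\begin{thm}\label{thm:T}
For every monoid $M$ and submonoid $N$, the monoid $U_N$ has monoid presentation $\pres{X_1\cup\mathbf Y}{R\cup D}$ via $e_{ij;a}\mapsto\ve_{ij;a}$ and $f_{i;y}\mapsto y_{(i)}$. Taking $N=\EE(M)$ and $Y\subseteq E(M)$ gives a presentation for $\EE(M\wr\T_n)$ in terms of idempotent generators.
\end{thm}

Let $U$ be the monoid so presented, and $u\mapsto\ol u$ the induced surjection onto $U_N$. Let $S$ be the ideal of $U$ consisting of the elements represented by words with at least one letter from $X_1$. By (D2a)--(D2c), each element of $S$ is represented by a word that ends in such a letter. So Theorem \ref{thm:action} applies to $S$, by Lemma \ref{lem:table}.

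\begin{lemma}\label{lem:U}
We have $su=s*\ol u$ for all $s\in S$ and $u\in U$. Every element of $S$ has the form $(f_{i;p}e_{ij;a})*\gamma$ with $\gamma\in V$.
\end{lemma}

\begin{proof}
For the first claim, it suffices to take $u=f_{k;p}$. Let $s\in S_j$. If $k=j$, both sides equal $s$, by (D2b). Otherwise (D2a) gives $sf_{k;p}=se_{kj}f_{k;p}=sf_{k;p}e_{kj;p}\in S_j$. Using (D1) and (R1e), we then obtain
\[
s*p_{(k)}=se_{jk;p}e_{kj}=sf_{k;p}e_{jk}e_{kj}=sf_{k;p}e_{kj}=sf_{k;p}.
\]
For the second claim, take a word representing the element, and let $e_{ij;b}$ be its first letter from $X_1$. By $D_0$, the prefix before this letter is a product of commuting factors $f_{k;p_k}$, for $k\in\bn$. Absorb $f_{j;p_j}$ by (D1), and move the factors with $k\neq i,j$ to the right by (D2c). Now apply the first claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:T}}]
A word represents a singular endomorphism exactly when it contains a letter from $X_1$, and $D_0$ deals with words over $\mathbf Y$. So it remains to prove that $u\mapsto\ol u$ is injective on $S$. By Lemma \ref{lem:U}, we may consider $s=g*\gamma$ and $s'=h*\delta$, where
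\[
g=f_{i;p}e_{ij;a},\qquad h=f_{k;q}e_{kl;b},\qquad\ol g\gamma=\ol h\delta=\beta,
\]
and the two pairs of indices may overlap. It suffices to find $u,v\in U$ and $\zeta\in V$ such that
\begin{equation}\label{eq:glue}
gu=hv,\qquad\ol{gu}\,\zeta=\beta,\qquad x_i\ol u\zeta=x_i\gamma,\qquad x_k\ol v\zeta=x_k\delta.
\end{equation}
Indeed, $\ol g$ fixes $x_m$ for $m\neq i,j$, so $\ol u\zeta$ then agrees with $\gamma$ on $F_j$. As $g\in S_j$, Theorem \ref{thm:action}(iii) gives $s=g*(\ol u\zeta)=(gu)*\zeta$. In the same way $s'=(hv)*\zeta$, and so $s=s'$.

Put $I=\{i,j,k,l\}$. If $|I|=4$, then $gh=hg$ by $D_0$, (D2c) and (R2). Take $u=h$ and $v=g$. Let $\zeta$ agree with $\gamma$ on $x_i$, with $\delta$ on $x_k$, and with $\beta$ on $x_m$ for $m\notin I$. Such a $\zeta$ exists by Lemma \ref{lem:extend}, and \eqref{eq:glue} holds.

If $|I|\leq3$, then $x_i\gamma=cx_m$ and $x_k\delta=dx_m$ for a single $m$. The labels of $\beta$ at $i,j,k,l$ are $pc,ac,qd,bd$, respectively, and each coincidence among the indices gives an equation between these. Up to interchanging $s$ and $s'$ there are five cases. In each one, these equations are the side conditions needed for the following instance of $gu=hv$:
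\[
\begin{array}{l|l|l|l}
\text{case}&u&v&\text{relation}\\ \hline
(k,l)=(i,j)&e_{ji;c}&e_{ji;d}&\text{(D3)}\\
(k,l)=(j,i)&e_{ji;c}e_{ij}&e_{ij;d}&\text{(D4)}\\
k=i,\ l\neq j&e_{ji;c}e_{jl;bd}e_{lj}&e_{li;d}e_{lj;ac}&\text{(D5)}\\
k=j,\ l\neq i&e_{ji;c}e_{jl;bd}e_{lj}&e_{lj;d}e_{li;pc}&\text{(D6)}\\
l=j,\ k\neq i&e_{ji;c}e_{jk;qd}&e_{ji;pc}e_{jk;d}&\text{(R8)}
\end{array}
\]
For the fourth row, multiply (D6) on the left by $f_{i;p}$. For the fifth, multiply (R8) on the left by $f_{i;p}f_{k;q}$. In both, the surplus factors are moved to the right by $D_0$ and (D2c), and are then absorbed by (D1).

In every row, $\ol u$ and $\ol v$ fix the basis elements with index outside $I$. Also there is $r\in I$ with $x_i\ol u=cx_r$ and $x_k\ol v=dx_r$. Hence $\ol{gu}=\ol{hv}$ sends $x_i,x_j,x_k,x_l$ to $pcx_r,acx_r,qdx_r,bdx_r$. By Lemma \ref{lem:extend}, there is $\zeta\in V$ that sends $x_r$ to $x_m$ and agrees with $\beta$ on the basis elements with index outside $I$. This $\zeta$ satisfies \eqref{eq:glue}.
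\end{proof}

\begin{rem}
Relations (D1) and (D2a)--(D2c) are modelled on the mixed relations of \cite[Theorem 6.3]{FADEG}. When every non-unit of $M$ is a product of idempotents, that theorem uses fewer generators than ours, since it needs $e_{ij;a}$ only for units $a$. Theorem \ref{thm:T} has the advantage of applying to every monoid.
\end{rem}

\end{document}
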